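# Optimal list decoding and graceful degradation on the packet-error channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source is sent in $N$ long packets, at most $T$ of which are altered by an adversary. We prove three results about this channel.

1. The generalized Singleton bound for list decoding has the correct exponent for every length, radius and list size.
2. For variable packet-error coding at the minimum rate, over any fixed source alphabet, the threshold number of packets is of order $T\log T$. Polytope codes need about $T^2/4$ packets, and no code achieves linear scaling.
3. For large source alphabets, we determine the whole trade-off between the rate and the distortions under $1,\dots,T$ errors, to leading order in $1/N$. At the minimum rate, polytope codes are exactly optimal for such alphabets in almost their entire range.

## 1. Introduction

We write dist for Hamming distance, $S^c$ for a complement, and $S+v$, $S-v$ for adding or deleting an element. Logarithms are natural.

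### 1.1 The problem

Variable packet-error coding was introduced by Fan, Kosut and Wagner [1]. Let $T\ge1$ and $N\ge 2T+1$. A code maps a source $x\in[K]^n$ to packets $C(x)=(C_1,\dots,C_N)\in\Sigma^N$. Its rate is $R=\log|\Sigma|/(n\log K)$.

An adversary alters at most $T$ packets. The decoder may erase source symbols but may never output a wrong one. On receiving $y$, the best decoder therefore erases exactly the coordinates at which the members of the list
$$\mathcal L(y)=\{x:\operatorname{dist}(C(x),y)\le T\}$$
disagree.

We require exact recovery when no packet is altered. Equivalently, any $N-T$ packets determine the source, so $R\ge 1/(N-T)$. Let $D_t$ be the largest fraction of symbols erased when at most $t$ packets are altered.

A tuple $(R,D_1,\dots,D_T)$ is *achievable* if it bounds the upper limits of these parameters along some sequence of codes. It is *achievable as $K\to\infty$* if this holds along a sequence whose source alphabet sizes tend to infinity. Let $D^*_K(N,T)$ be the least achievable $D_T$ over $[K]$ at the minimum rate $1/(N-T)$.

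### 1.2 Previous results

**Rate and distortion.** Put $F(T)=T+\lfloor T^2/4\rfloor+1$. Using the polytope codes of Kosut, Tong and Tse [2], the authors of [1] proved $D^*_K\le F(T)/N$. This is vacuous unless $N$ grows quadratically with $T$. They noted that linear scaling would be preferable, and showed that their particular code cannot provide it.

Kong, Wang, Roth and Tamo [3] achieved $D_T=LT/N$ at rate $1/(N-T-T/L)$, for $L\mid T$ and $2\le L\le N/T$. For linear codes, or alphabets large relative to $n$, they proved $D_T\ge 1-(N-2T)R$. They matched this bound when $N=2T+1$ and $D_T\le T/N$. At the minimum rate their converse is $T/(N-T)$, leaving a gap of order $T$.

**List decoding.** A code in $[q]^N$ is $(T,L)$-list-decodable if every ball of radius $T$ contains at most $L$ codewords. For $T\le LN/(L+1)$, the generalized Singleton bound of Shangguan and Tamo [4] limits its size to $Lq^{N-T-\lfloor T/L\rfloor}$.

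For fixed $N$ and $q\to\infty$, this exponent was known to be attained when $L\mid T$ [5, 6]. It was also known when $L=2$, and in the few other cases supplied by sparse hypergraph constructions [5, 7]. To our knowledge, the best general exponent was $N-T-T/L$ [5]. Wei and Ge [8] recently settled the analogous exponent for perfect hash families.

### 1.3 New results

**Theorem 1.** Fix $1\le k\le N$ and put $d=N-k+1$. As $q\to\infty$, there are codes $\mathcal C\subseteq[q]^N$ of size $q^{k-o(1)}$ such that
$$\sum_{c\in\mathcal C}\max\{0,\ d-\operatorname{dist}(c,y)\}\le d\qquad\text{for every }y\in[q]^N.\tag{1}$$
Consequently, for all fixed $N,T,L$ with $N>T+\lfloor T/L\rfloor$, the largest $(T,L)$-list-decodable code has size
$$q^{\,N-T-\lfloor T/L\rfloor-o(1)}.$$

In particular, list size $T+1$ suffices at the full list-decoding capacity of $N-T$ packets.

Inequality (1) also implies the theorem of [8]. If $h$ codewords have a repeated symbol in every coordinate, let $y$ consist of these symbols. Then (1) gives $N\le(h-1)(k-1)$.

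**Theorem 2 (fixed alphabets).** There are an absolute constant $c>0$ and constants $B_K$ such that, for all $K\ge2$,
$$1-6\,T^{-cT/N}\ \le\ D^*_K(N,T)\ \le\ B_K\sqrt{\frac{T\log(T+1)}{N}}.$$
More generally, for an integer $0\le s<T$, the rate $1/(N-T-s)$ is achievable with
$$D_T=B_K\sqrt{\frac TN\log\Big(1+\frac T{s+1}\Big)}.$$

Thus, for fixed $K$ and $T\to\infty$, the optimal distortion tends to $0$ if $N/(T\log T)\to\infty$. It tends to $1$ if $N/(T\log T)\to0$.

For the third result, call $\delta=(\delta_1,\dots,\delta_T)$ a *profile* if $0\le\delta_1\le\dots\le\delta_T\le1$. Put $\delta_0=0$ and $\delta_{T+1}=1$, and define
$$s(\delta)=\sum_{a=1}^T(1-\delta_a),\qquad 
\Psi_t(\delta)=\max\Big\{m\,\delta_{a_1}+\sum_{j=1}^L(T-m+a_j)\,\delta_{a_j}\Big\}.\tag{2}$$
The maximum is over all $m\le t$ and all partitions $m=a_1+\dots+a_L$ with $a_1\ge\dots\ge a_L\ge1$. Note that $\Psi_t(\delta)\le F(T)\delta_T$.

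**Theorem 3 (large alphabets).**

**(a)** For every $K$ and every profile $\delta$, the distortions $D_t=\Psi_t(\delta)/N$, $1\le t\le T$, are simultaneously achievable at rate
$$R=\sum_{a=1}^{T+1}\frac{\delta_a-\delta_{a-1}}{N-T-a+1}.$$
This rate satisfies $1/R=N-T-s(\delta)-O_T(1/N)$.

**(b)** Suppose $(R,D_1,\dots,D_T)$ is achievable as $K\to\infty$, where $1/R=N-T-s$ and $0\le s\le T$. Then some profile $\delta$ satisfies $s(\delta)\le s$ and
$$ND_t\ge\Psi_t(\delta)-O_T(N^{-1/4})\qquad(1\le t\le T).$$

**(c)** If $N\ge F(T)+T/2+3$, or if $T\le3$, then
$$\lim_{K\to\infty}D^*_K(N,T)=F(T)/N.$$
If $N\le2F(T)$, then $\liminf_{K\to\infty}D^*_K(N,T)\ge1/2$.

By (a) and (b), the optimal large-alphabet value of $D_T$ at rate $1/(N-T-s)$ is $(\psi_T(s)+o(1))/N$ as $N\to\infty$. Here
$$\psi_T(s)=\min\{\Psi_T(\delta):s(\delta)\le s\}$$
is the value of a finite linear program. For example:

- For $T\le3$, $\psi_T(s)=2(T-s)$. The time-sharing line of [1] is then asymptotically optimal.
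- For $T=4$, $\Psi_4=\max\{9\delta_1,8\delta_4\}$, so $\psi_4(s)=\max\{9(1-s),\frac{72}{35}(4-s)\}$.
- For integers $s=o(T)$, $\psi_T(s)\sim T^2/(8s+4)$, compared with $T^2/s$ in [3]. For the upper bound take $\delta_a=\min\{1,a/(2s+1)\}$. For the lower bound, some $a\le2s+1$ has $\delta_a\ge a/(2s+1)$; use $\lfloor T/(2a)\rfloor$ parts equal to $a$.

We do not determine the exact trade-off for fixed $K$ and $N$, and we make no claim of computational efficiency.

## 2. Proof of Theorem 1

Like polytope codes and the constructions in [7, 8], we combine a linear code with Behrend's sphere argument [9]. That argument handles only convex linear relations. We therefore keep the generator matrix as a matrix of indeterminates. Each unwanted configuration can then be made convex by its own real specialization. (Real embeddings of number fields serve a related purpose in [10].)

**Construction.** Let $g_1,\dots,g_k$ be the rows of a $k\times N$ matrix $g$ of indeterminates. Fix an integer $b\ge 2$. Let $\mathcal P\subset\mathbb Z[g]$ consist of the polynomials with degree less than $b$ in each variable and coefficients in $\{0,\dots,b-1\}$.

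For $m\in\mathcal P^\ell$, consider the polynomial $\|m\|^2=\sum_{i\le\ell}m(i)^2$. For fixed $b,k,N$ it takes only $\ell^{O(1)}$ values. Let $\mathcal B$ be a largest set on which it is constant, so that $|\mathcal B|\ge|\mathcal P|^\ell/\ell^{O(1)}$.

For $1\le r\le k$, the *$r$-th encoder* maps $(m_1,\dots,m_r)\in\mathcal B^r$ to the word $c$ with
$$c_v=\sum_{j\le r}g_{jv}m_j,\qquad v\in[N].$$
Let $\mathbb F=\mathbb Q(g)$. For $P\subseteq[N]$, define
$$W_r(P)=\{w\in\mathbb F^N:\ \operatorname{supp}w\subseteq P,\ \ w\cdot g_1=\dots=w\cdot g_{r-1}=0\}.$$

**Lemma 4.** Let $c^a$ be the encodings of distinct messages under the $r$-th encoder. Suppose $c^a$ agrees with a word $y\in(\mathbb F^\ell)^N$ on $P_a$. Then the sum of the spaces $W_r(P_a)$ is direct.

*Proof.* We use induction on $r$. Suppose that $\sum_aw_a=0$, with $w_a\in W_r(P_a)$, has a nonzero solution. This linear system has coefficients in $\mathbb F_0=\mathbb Q(g_1,\dots,g_{r-1})$, so it has a nonzero solution over $\mathbb F_0$.

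Choose such a solution with the fewest nonzero terms. Call these terms $w_0,\dots,w_h$, where $h\ge1$, and clear denominators. By minimality, $w_1,\dots,w_h$ are linearly independent over $\mathbb F_0$.

Let $z_a\in\mathcal B$ be the last component of the message of $c^a$, and put $\lambda_a=w_a\cdot g_r$. Then
$$\sum_v w_{av}y_v=\sum_vw_{av}c^a_v=\lambda_az_a.$$
Summing over $a$ gives $\sum_a\lambda_az_a=0$. Also $\sum_a\lambda_a=0$. All the $z_a$ have the same squared norm, so
$$\sum_{a=1}^h\lambda_a\|z_a-z_0\|^2=0\tag{3}$$
as a polynomial identity.

Specialize $g_1,\dots,g_{r-1}$ to real vectors for which $w_1,\dots,w_h$ remain independent. The $w_a$ do not involve $g_r$, so we can choose a real $g_r$ with $\lambda_1=\dots=\lambda_h=1$. Hence $\lambda_1,\dots,\lambda_h$ are all positive on a nonempty open set of real matrices. By (3), each $z_a-z_0$ vanishes on that set, and so vanishes identically.

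If $r=1$, this contradicts the distinctness of the messages. If $r>1$, subtract $(g_{rv}z_0)_v$ from $y$ and from $c^0,\dots,c^h$. We obtain encodings of distinct messages under the $(r-1)$-th encoder, with the same agreements. Since $w_a\in W_r(P_a)\subseteq W_{r-1}(P_a)$, this contradicts the induction hypothesis. ∎

Take $r=k$. The space $W_k([N])$ has dimension $d\ge1$, so Lemma 4 shows that the encoder is injective.

If $c$ agrees with $y$ exactly on $P$, then
$$\dim W_k(P)\ge|P|-k+1=d-\operatorname{dist}(c,y).$$
These spaces form a direct sum inside $W_k([N])$, which proves (1).

The code has $|\mathcal B|^k$ words. Its alphabet has at most $\beta^\ell$ symbols, where $\beta=(kb)^{(b+1)^{kN}}$. Since $|\mathcal P|=b^{b^{kN}}$, the ratio $\log|\mathcal P|/\log\beta$ tends to $1$ as $b\to\infty$. Taking $\ell=\lfloor\log_\beta q\rfloor$ and letting $b$ grow slowly gives size $q^{k-o(1)}$.

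Finally, take $d=T+\lfloor T/L\rfloor+1$. Then $(L+1)(d-T)>d$, so (1) excludes $L+1$ codewords in a ball of radius $T$. The matching upper bound is that of [4]. ∎

Taking $y\in\mathcal C$ in (1) shows that $\mathcal C$ has minimum distance at least $d$.

## 3. Theorem 2: achievability

We label codewords by source strings so that each source symbol is a noise-stable function of all the packets. Sums of Gaussian codewords are familiar from sparse regression codes [11]. Majority functions were used on the encoder side for graceful degradation in [12].

Put $\theta=T/N$. By enlarging $B_K$, we may assume $\theta\le1/4$. Let $k=N-T-s\ge N/2$, let $q=\lfloor K^{n/k}\rfloor$, and let $n\to\infty$.

Theorem 1 gives a code $\mathcal C$ of size $K^{n-o(n)}$ and distance at least $T+s+1$. By (1), its balls of radius $T$ contain at most $L=1+\lfloor T/(s+1)\rfloor$ codewords.

Partition $\mathbb R$ into $K$ intervals of equal standard Gaussian measure, and let $\varphi:\mathbb R\to\mathbb Z_K$ give the index of the interval. Choose independent standard Gaussian vectors $U_{v,z}\in\mathbb R^n$ for $v\in[N]$ and $z\in[q]$. Define
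$$\xi(c)=N^{-1/2}\sum_vU_{v,c_v}.$$
The *label* $\phi(c)\in\mathbb Z_K^n$ is obtained by applying $\varphi$ to each coordinate of $\xi(c)$.

**Labels in a list mostly agree.** Fix $c\in\mathcal C$, a word $y$ within distance $T$ of $c$, and a coordinate $i$. For each other codeword $c'$ within distance $T$ of $y$, write
$$\xi_i(c')=\rho\,\xi_i(c)+\sqrt{1-\rho^2}\,\zeta(c'),\qquad \rho=1-\operatorname{dist}(c,c')/N\ge1-2\theta.$$
The $\zeta(c')$ are standard Gaussians, jointly independent of $\xi_i(c)$. Their largest absolute value $\zeta^*$ has mean at most $\sqrt{2\log 2L}$.

If the labels disagree at $i$, some interval endpoint $\omega$ satisfies $|\xi_i(c)-\omega|\le2\theta|\xi_i(c)|+2\sqrt\theta\,\zeta^*$. Hence
$$|\xi_i(c)-\omega|\le4\theta|\omega|+4\sqrt\theta\,\zeta^*.$$
The Gaussian density is bounded, so this event has probability at most $p=O_K(\sqrt{\theta\log L})$.

The coordinates are independent, so the number $M$ of coordinates of disagreement satisfies $\mathbb Ee^M\le e^{2pn}$. With $D=2p+3\theta\log K$, it follows that $\mathbb P(M>Dn)\le K^{-3\theta n}$.

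There are at most $2^Nq^T\le2^NK^{2\theta n}$ choices of $y$. Call $c$ *good* if $M\le Dn$ for all of them. Each $c$ is good with probability $1-o(1)$.

**There are many distinct labels.** Let $U_1,\dots,U_N$ be independent scalar standard Gaussians, and put $X=\varphi(N^{-1/2}\sum U_v)$. The increments
$$I(X;U_{j+1}\mid U_{\le j})=I(X,U_{\le j};U_{j+1})$$
are nondecreasing by symmetry, and they sum to $\log K$. Therefore $H(X\mid U_A)\ge(1-|A|/N)\log K$ for every $A\subseteq[N]$.

Condition on the $N$ vectors used by $c$. By the law of large numbers, the following holds with probability $1-o(1)$. A codeword that agrees with $c$ exactly on $A$ has label $\phi(c)$ with conditional probability
$$\exp(-nH(X\mid U_A)+o(n))\le K^{-n(1-|A|/N)+o(n)}.$$
For another codeword we have $|A|<k$, and each such $A$ arises from at most $q^{k-|A|}\le K^{n(1-|A|/N)}$ codewords. By Markov's inequality, with probability $1-o(1)$, only $K^{o(n)}$ codewords share the label of $c$.

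Hence we can fix the Gaussian vectors so that the labels of good codewords form a set $\Lambda$ of size $K^{n-o(n)}$.

**The source code.** By choosing translates at random, we can cover $\mathbb Z_K^n$ with $K^{o(n)}$ translates $\Lambda+z_j$. Write the source as $x=\phi(c)+z_j$ with $c$ good, and send $(c_v,j)$ in packet $v$.

The rate tends to $1/k$, and distinct sources have encodings at distance greater than $T$. The decoder recovers $j$ by majority. Since $c$ is good, it erases at most $Dn$ symbols, where $D=O_K(\sqrt{\theta\log L})$. ∎

## 4. Theorem 2: converse

### 4.1 The attack

All our converses use one attack. A *star* consists of a *core* $Z=A_1\sqcup\dots\sqcup A_L\subseteq[N]$ of size $m\le T$, together with sets $S_j\supseteq Z$ of sizes $T+|A_j|$. The sets $S_j\setminus Z$ are its *petals*. Write $\operatorname{diff}(x,x')$ for the set of coordinates where two sources differ.

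**Lemma 5.** If $C(x_j)$ agrees with $C(x)$ outside $S_j$ for every $j$, then
$$\Big|\bigcup_j\operatorname{diff}(x,x_j)\Big|\le D_mn.$$

*Proof.* Let $y$ equal $C(x_j)$ on $A_j$, and $C(x)$ outside $Z$. It is within distance $m$ of $C(x)$. It differs from $C(x_j)$ only within $S_j\setminus A_j$, which has size $T$. Thus $x$ and all the $x_j$ belong to $\mathcal L(y)$. ∎

### 4.2 Revealing one variable

The next lemma substitutes for reverse hypercontractivity [13] when only limited independence is available.

**Lemma 6.** There is an absolute constant $c_0$ with the following property. Let $V_1,\dots,V_u$ be finite-valued and $\tau$-wise independent, where $2\le\tau\le u$. Let $E,G$ be disjoint events, and put $Y=\mathbb P(E)\mathbb P(G)$. Then
$$\frac1u\sum_v\mathbb E\big[\mathbb P(E\mid V_v)\mathbb P(G\mid V_v)\big]\ge Y-\min\Big\{\frac1\tau,\frac{c_0}u\Big\}\,Y\log\frac1Y-e^{2-\tau}.$$

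*Proof.* We may assume $Y>e^{2-\tau}$. Since $Y\le1/4$, we have $1\le\lambda<\tau-2$ for $\lambda=\log(1/Y)$.

Let $r_v=\mathbb P(E\mid V_v)/\mathbb P(E)$, and define $r'_v$ in the same way from $G$. Both have mean $1$. It suffices to bound the average over $v$ of $\mathbb E(1-r_v)(r'_v-1)$ by each of $\lambda/\tau$ and $c_0\lambda/u$.

*First bound.* Put $f(r)=r\log r-r+1$. Young's inequality gives $z(r'-1)\le f(r')+e^z-1-z$. Comparing second derivatives gives $e^z-1-z\le f(1-z)$ for $z\le1$. Hence
$$(1-r)(r'-1)\le f(r)+f(r').$$
The quantity $\mathbb Ef(r_v)$ is the relative entropy of the law of $V_v$ given $E$ with respect to its unconditional law. Over any $\tau$ indices these relative entropies sum to at most $\log(1/\mathbb P(E))$, by independence. Treating $G$ in the same way and averaging gives the bound $\lambda/\tau$.

*Second bound.* Put $\chi(r)=(r-1)^2/(r+1)$. Then
$$(1-r)(r'-1)\le3\chi(r)+3\chi(r').$$
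To check this, assume $r\le1\le r'$ and treat $r'\le2$ and $r'\ge2$ separately.

Let $\xi_v=(r_v-1)/(r_v+1)$, $\Xi=\sum_v(\xi_v-\mathbb E\xi_v)$ and $\beta=\sum_v\mathbb E\chi(r_v)$. Then
$$|\xi_v|\le1,\qquad\sum_v\operatorname{Var}\xi_v\le\beta,\qquad\mathbb E[\Xi\mid E]=\beta.$$
Choose an even integer $p\in[\lambda,\lambda+2]$. Since $p\le\tau$, the $p$-th moment of $\Xi$ is the same as under full independence. Hölder's inequality and the moment form of Bernstein's inequality give
$$\beta\le\mathbb P(E)^{-1/p}\|\Xi\|_p=O(\sqrt{p\beta}+p).$$
Thus $\beta=O(\lambda)$. The same argument applies to $G$. ∎

The *total correlation* of variables $V_B=(V_v)_{v\in B}$ is $\operatorname{TC}(V_B)=\sum_{v\in B}H(V_v)-H(V_B)$. It vanishes exactly when they are independent.

For fixed $u$ and fixed alphabets, both sides of Lemma 6 are continuous in the joint law. By compactness, the lemma holds up to $o(1)$ whenever every $\tau$ of the variables have total correlation $o(1)$.

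### 4.3 Removing the effect of vanishing excess rate

Fix $K,N,T$ and put $k=N-T$. Take a sequence of codes with rates tending to $1/k$ and with $D_T\to D$. All $o(\cdot)$ terms refer to this sequence, and we pass to subsequences freely.

Let $X$ be uniform on $[K]^n$. Call a function $W$ of $X$ *negligible* if $H(W)/n\to0$. Let $Y_1,\dots,Y_n$ be functions of $X$ with values in a fixed finite set. Call a negligible $W$ *stable for $(Y_i)$* if
$$\sum_iI(Y_i;W'\mid C_A,W)=o(n)$$
for every $A\subseteq[N]$ and every negligible $W'$. Stability is inherited by subsequences.

**Lemma 7.** Along a subsequence, any negligible $W_0$ can be enlarged to a $W$ that is stable for $(Y_i)$.

*Proof.* Put $\Phi(W)=n^{-1}\sum_{A,i}H(Y_i\mid C_A,W)$. Let $\gamma$ be the infimum of $\liminf\Phi(W)$ over negligible $W$ that determine $W_0$.

For each $j$, choose a later member of the sequence and an enlargement $W$ with $H(W)/n<1/j$ and $\Phi(W)<\gamma+1/j$. Along this subsequence, every negligible $W'$ satisfies $\liminf\Phi(W,W')\ge\gamma$, because we may extend $(W,W')$ by $W_0$ off the subsequence. Therefore $\Phi(W)-\Phi(W,W')\to0$. ∎

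The next proof uses the wringing technique of Dueck and Ahlswede (see [14]).

**Lemma 8.** Fix $A\subseteq[N]$. For $v\notin A$, let $V_{v,i}$ be a function of $(C_A,C_v,W)$ with values in a fixed finite set. Suppose $W$ is stable for the tuples $Y_i=(V_{v,i})_v$. Then, for every $B\subseteq A^c$ with $|A|+|B|=k$,
$$\sum_i\operatorname{TC}(V_{B,i}\mid C_A,W)=o(n).$$

*Proof.* The $k$ packets in $A\cup B$ determine $X$, and each has entropy at most $H(X)/k+o(n)$. Hence $\operatorname{TC}(C_B\mid C_A,W)\le\varepsilon^2n$ for some positive $\varepsilon\to0$.

For any conditioning $\mathcal F$ that includes $(C_A,W)$, the chain rule gives
$$\operatorname{TC}(C_B\mid\mathcal F)\ge\operatorname{TC}(V_{B,i}\mid\mathcal F)+\operatorname{TC}(C_B\mid\mathcal F,V_{B,i}).$$
While the first term on the right exceeds $\varepsilon$ for some $i$, add $V_{B,i}$ to the conditioning. This process stops within $\varepsilon n$ steps. The added variables therefore form a negligible $W'$, and for every $i$,
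$$\operatorname{TC}(V_{B,i}\mid C_A,W)\le\varepsilon+\sum_{v\in B}I(V_{v,i};W'\mid C_A,W).$$
Sum over $i$ and use stability. ∎

### 4.4 Proof of the lower bound

By decreasing $c$, we may assume that $T$ exceeds an absolute constant. We may also assume $D<1$. Put $a=\lfloor\sqrt T\rfloor$ and $L=\lfloor\sqrt T/2\rfloor$, and fix a core $Z$ of size $La\le T/2$.

Call $x'$ a *neighbor* of $x$ if their encodings agree on at least $k-a$ packets outside $Z$. Choose $L$ neighbors of $x$ greedily, each time maximizing the number of new coordinates of difference. Let $J(x)$ be the union of their difference sets.

By Lemma 5, $|J(x)|\le D_Tn$. The greedy gains are nonincreasing and sum to at most $n$. So every neighbor differs from $x$ in at most $n/L$ coordinates outside $J(x)$.

For $Q\subset[K]$ of size $\lfloor K/2\rfloor$, define the disjoint events
$$E_i=\{X_i\notin Q\},\qquad G_i=\{X_i\in Q,\ i\notin J(X)\}.$$
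By averaging, choose $Q$ so that $n^{-1}\sum_i\mathbb P(G_i)\ge(1-D_T)/3$.

Let $W$ be stable for the pairs of indicators of $E_i$ and $G_i$. Along a subsequence, define
$$y(A)=\lim\frac1n\sum_i\mathbb E\big[\mathbb P(E_i\mid C_A,W)\,\mathbb P(G_i\mid C_A,W)\big].$$

**Initial value.** We have $\mathbb P(E_i)\ge1/2$ and $\sum_iI(X_i;W)\le H(W)=o(n)$. Pinsker's inequality gives
$$y(\varnothing)\ge(1-D)/6.\tag{4}$$

**Final value.** Suppose $A\cap Z=\varnothing$ and $|A|=k-a$. A conditionally independent copy $X'$ of $X$ given $(C_A,W)$ is a neighbor of $X$. The $i$-th term in $y(A)$ is the probability that $X\in G_i$ and $X'\in E_i$. On that event, $i\in\operatorname{diff}(X,X')\setminus J(X)$. Thus
$$y(A)\le1/L.\tag{5}$$

**One step.** Suppose $A\cap Z=\varnothing$ and $\tau=k-|A|>a$. We claim that some $v\notin A\cup Z$ satisfies
$$y(A+v)\ge y(A)-\min\Big\{\frac1\tau,\frac{2c_0}T\Big\}\,y(A)\log\frac1{y(A)}-e^{2-\tau}.\tag{6}$$

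Fix $\eta>0$. Let $V_{v,i}$ be the pair
$$\big(\mathbb P(E_i\mid C_{A+v},W),\ \mathbb P(G_i\mid C_{A+v},W)\big)$$
rounded to multiples of $\eta$. Enlarge $W$ to a $W^*$ that is stable for the tuples $(V_{v,i})_v$.

There are $u=\tau+T-|Z|\ge\tau+T/2$ available packets $v$. By Lemma 8, we may apply the approximate form of Lemma 6 conditionally on $(C_A,W^*)$. Its error has mean $o(1)$ when $i$ is uniform.

By stability of $W$ and Pinsker's inequality, replacing $W$ by $W^*$ changes each conditional probability in the definition of $y(\cdot)$ by $o(1)$ in mean. In particular, $\mathbb P(E_i\mid C_{A+v},W^*)$ is within $\eta+o(1)$, in mean, of the first entry of $V_{v,i}$. Taking a conditional expectation shows the same for $\mathbb P(E_i\mid C_A,W^*,V_{v,i})$. The same reasoning applies to $G_i$.

Now average the inequality of Lemma 6 and use the concavity of $Y\log(1/Y)$. This proves (6) on average over $v$, with error $O(\eta)$. Letting $\eta\to0$ proves the claim.

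**Iteration.** Start at $A=\varnothing$ and apply (6) until first $y(A)\le1/L$. This happens by (5). Put
$$\lambda=\log(1/y(A)),\qquad\kappa_\tau=\min\{1/\tau,\,2c_0/T\}+Le^{2-\tau}.$$
Before stopping, $1\le\lambda<\log L$ and $\kappa_\tau\lambda\le1/2$. So (6) gives $y(A+v)\ge(1-\kappa_\tau\lambda)y(A)$. Each step therefore multiplies $\lambda$ by at most $1+\kappa_\tau+\kappa_\tau^2\log L$.

Summing over $a<\tau\le k$,
$$\sum\kappa_\tau\le\log(N/T)+O(1),\qquad\sum\kappa_\tau^2=O(1/T).$$
Hence $\lambda$ grows by a total factor $O(N/T)$. By (4),
$$\log L\le O(N/T)\log\frac6{1-D},$$
which gives $1-D\le6T^{-cT/N}$. ∎

## 5. Proof of Theorem 3(a)

### 5.1 Construction

We superpose polytope codes [1] of different dimensions and decode them jointly.

Split the source into layers $a=1,\dots,T+1$, with layer $a$ holding a fraction $\delta_a-\delta_{a-1}+o(1)$ of it. Split each layer into $N$ equal blocks. Read a block of layer $a$ as $k_a=N-T-a+1$ integer vectors. Let both their length and the number of digits per entry tend to infinity.

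Encode the block into vectors $c_1,\dots,c_N$ using a fixed systematic integer generator matrix whose maximal minors are all nonzero. Distinct values of the block then differ in at least $T+a$ positions. Shift the systematic positions cyclically from block to block, so that every packet holds $1/N$ of each layer uncoded.

Packet $v$ contains the vector $c_v$ of every block. It also contains a header listing all the inner products $\langle c_u,c_{u'}\rangle$ in every block. The header and the growth of the integers cost $o(n)$ symbols, so the rate is as stated. The estimate for $1/R$ follows from $\sum_a(a-1)(\delta_a-\delta_{a-1})=s(\delta)$.

### 5.2 A graph of conflicts

Suppose $y$ is received with at most $t$ errors. All members of $\mathcal L(y)$ have the same header, since $N>2T$. For a member $b$, let $E_b$ be the set of packets where its encoding differs from $y$. Then $|E_b|\le T$, and $|E_b|\le t$ for the true source.

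Let the *weight* $w(v)$ be the largest layer in which two members disagree at packet $v$, or $0$ if there is none. We have $w(v)\le T$. The distortion is at most $N^{-1}\sum_v\delta_{w(v)}+o(1)$, so it suffices to prove
$$\sum_v\delta_{w(v)}\le\Psi_t(\delta).\tag{7}$$

Assume $w^*=\max_vw(v)\ge1$. By the distance of layer $w^*$, at least $T+w^*$ packets have weight $w^*$.

Put $E_*=\bigcap_bE_b$ and $V=\{v\notin E_*:w(v)\ge1\}$. Join $u,v\in V$ if every $E_b$ contains at least one of them. Every $E_b$ covers the edges of this graph.

**Claim.** For each $v\in V$ there is a member $b$ such that $v$ has at least $w(v)$ neighbors outside $E_b$.

*Proof.* Choose $b'$ with $v\notin E_{b'}$. Choose $b$ and a block of layer $a=w(v)$ in which $c^b_v\ne c^{b'}_v=y_v$. Work in that block.

Suppose that $k_a$ packets $u\notin E_b$ satisfied $\langle y_v,c^b_u\rangle=\langle c^b_v,c^b_u\rangle$. The vector $c^b_v$ is a linear combination of those $c^b_u$, so $\langle y_v,c_v^b\rangle=\|c^b_v\|^2$. The common header gives $\|y_v\|=\|c_v^b\|$. Then $y_v=c^b_v$, a contradiction.

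So at least $N-T-k_a+1=a$ packets $u\notin E_b$ have $\langle y_v,y_u\rangle$ different from its header value. No member can agree with $y$ at both $v$ and such a $u$. In particular $c^{b'}_u\ne y_u=c^b_u$. Thus $u\in V$, and $u$ is adjacent to $v$. ∎

### 5.3 Stars are the worst case

We use a decomposition in the style of Nemhauser and Trotter [15]. Write $\Gamma$ for neighborhoods in the graph. Choose an independent set $I$ maximizing $|I|-|\Gamma(I)|$, and put
$$A=\Gamma(I),\quad Q=V\setminus(I\cup A),\quad r=|E_*|+\lceil|Q|/2\rceil,\quad m=|A|+r.$$

Maximality has two consequences.

- For $P\subseteq A$, the surplus $\sigma(P)=|\Gamma(P)\cap I|-|P|$ is nonnegative. Otherwise $I\setminus\Gamma(P)$ would be a better choice. Since $\sigma$ is also submodular, it is subadditive.
- An independent set $I'\subseteq Q$ satisfies $|I'|\le|\Gamma(I')\cap Q|$, by comparison with $I\cup I'$. Hence $|I'|\le|Q|/2$, and every $E_b$ contains at least half of $Q$.

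Put $P_b=A\setminus E_b$. Since $E_b\supseteq\Gamma(P_b)$, we get $|E_b|\ge m+\sigma(P_b)$. Therefore
$$m\le t,\qquad\sigma(P_b)\le T-m\quad\text{for every }b.$$

Start with $P^0=\varnothing$. While $I\setminus\Gamma(P^{j-1})$ is nonempty, choose a vertex $v_j$ of largest weight in it. Take the member $b$ supplied by the Claim for $v_j$, and put
$$P^j=P^{j-1}\cup P_b,\qquad a_j=|P^j|-|P^{j-1}|.$$
The neighbors supplied by the Claim lie in $P_b\setminus P^{j-1}$, so $a_j\ge w(v_j)$. The number of newly covered vertices of $I$ is
$$a_j+\sigma(P^j)-\sigma(P^{j-1})\le T-m+a_j,$$
and each has weight at most $a_j$.

At most $|A|+2r=m+r$ packets outside $I$ have positive weight. Hence
$$\sum_v\delta_{w(v)}\le(m+r)\delta_{w^*}+\sum_j(T-m+a_j)\delta_{a_j},\qquad\sum_ja_j\le m-r.\tag{8}$$
If $I$ is empty, we use a single term with $a_1=0$.

Put $a_1'=m-\sum_{j\ge2}a_j\ge a_1+r$. We check that $a'_1\ge w^*$. If $I$ has a vertex of weight $w^*$, then $a_1\ge w^*$. Otherwise $T+w^*\le m+r\le T+r$, so $r\ge w^*$.

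It follows that
$$(m+r)\delta_{w^*}+(T-m+a_1)\delta_{a_1}\le m\delta_{a_1'}+(T-m+a'_1)\delta_{a'_1}.$$
So the bound in (8) is at most the expression in (2) for the partition $a_1',a_2,\dots$ of $m$, arranged in decreasing order. This proves (7). ∎

## 6. Proofs of Theorem 3(b) and 3(c)

### 6.1 Reduction to entropy inequalities

Consider any code. For a source $x$ and a set $S\subseteq[N]$, the *$S$-fiber* of $x$ consists of the sources whose encodings agree with $C(x)$ outside $S$. Let $\Delta_x(S)$ be a most frequent value of $\operatorname{diff}(x,x')$ as $x'$ ranges over this fiber.

There are at most $2^{2^Nn}$ possible functions $\Delta_x(\cdot)$. Let $\Omega$ be a largest set of sources sharing one function $\Delta(\cdot)$, and let $X$ be uniform on $\Omega$. Then $H(X)\ge n\log K-O_N(n)$.

Each $x\in\Omega$ agrees outside $\Delta(S)$ with at least a $2^{-n}$ fraction of its $S$-fiber. So, within one fiber, the members of $\Omega$ have at most $2^n$ restrictions to $\Delta(S)^c$. Thus
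$$H(X_{\Delta(S)^c}\mid C_{S^c})\le n\log2.$$

Now measure entropy in units of $(n\log K)/N$, and put $\mu(J)=N|J|/n$ for $J\subseteq[n]$. Group the source coordinates into *cells* according to which sets $\Delta(S)$ contain them. The number of cells is bounded in terms of $N$, and every coordinate set used below is a union of cells.

Let $K\to\infty$ along a subsequence on which all cell measures, and all joint entropies of cells and packets, converge. The limits satisfy all Shannon inequalities. We keep the same notation for them. With $\rho=NR$, they have the following properties.

- **(P1)** $H(X)=N$, $H(X_J)\le\mu(J)$ and $H(C_v)\le\rho$. The source determines the packets, and any $N-T$ packets determine the source.
- **(P2)** $H(X_{\Delta(S)^c}\mid C_{S^c})=0$.
- **(P3)** Every star with core size at most $t$ satisfies $\mu(\bigcup_j\Delta(S_j))\le ND_t$, by Lemma 5.

### 6.2 Proof of (b)

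For $1\le a\le N-T$, choose a uniformly random set $S$ of size $T+a$ and a uniformly random $v\in S$. Define
$$\delta_a=\rho^{-1}\,\mathbb E\,H(C_v\mid C_{S^c}).$$
These numbers are nondecreasing and lie in $[0,1]$.

The chain rule, applied in a random order, gives $\rho\sum_a\delta_a=N$. Hence $\sum_{a\le N-T}(1-\delta_a)=s$. The first $T$ values therefore form a profile with $s(\delta)\le s$.

Fix $t$. All constants below depend only on $T$. We may assume that $N$ is large, so $1\le\rho\le2$. We may also assume $ND_t\le F(T)$. Applying (P3) to stars with one petal gives $\mu(\Delta(S))=O(1)$ whenever $T<|S|\le T+t$.

We will associate with each $v\in S$ a separate part of $\Delta(S)$, of average measure nearly $\delta_a$ or more.

Put $h=\lceil N^{1/4}\rceil$. For $T\le|S'|<T+t$, let $J(S')$ be the set of coordinates that lie in $\Delta(S'+u)$ for more than $h$ choices of $u\notin S'$. Then $\mu(J(S'))=O(N/h)$. Define
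$$Y_v(S)=\Delta(S)\setminus J(S-v).$$

For fixed $S'$, a coordinate belongs to $Y_v(S'+v)$ for at most $h$ choices of $v$. Suppose $S'$ and $S''$ are fixed, $T<|S''|\le T+t$, and $v$ is uniform among at least $N/2$ packets outside $S'$. Then
$$\mathbb E\,\mu\big(Y_v(S'+v)\cap\Delta(S'')\big)=O(h/N).\tag{9}$$

**Step 1: $Y_v(S)$ carries the information of packet $v$.** For $J=J(S')$, the chain rule gives
$$\sum_{v\notin S'}H(C_v\mid C_{(S'+v)^c},X_{J^c})\le H(C_{S'^c}\mid X_{J^c})\le\mu(J)=O(N/h).$$
With $S=S'+v$, property (P2) gives $H(X_{J^c}\mid C_{S^c})=H(X_{Y_v(S)}\mid C_{S^c})$. Averaging over pairs $(S,v)$ with $|S|=T+a$, we obtain
$$\mathbb E\,H(X_{Y_v(S)}\mid C_{S^c})\ge\rho\delta_a-O(1/h).\tag{10}$$

**Step 2: overlaps carry little information.** We claim that, for random distinct $u,v\in S$,
$$\mathbb E\,H(X_{Y_u(S)\cap Y_v(S)}\mid C_{S^c})=O(1/h).\tag{11}$$

Choose a random set $S_0$ of size $T+a-2$, and further distinct random packets $u_1,\dots,u_h,v_1,\dots,v_h$. Let $M$ be the set of all these packets, including $S_0$. Put
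$$S_{ij}=S_0+u_i+v_j,\qquad P_{ij}=Y_{u_i}(S_{ij})\cap Y_{v_j}(S_{ij}).$$
Obtain $P^*_{ij}$ from $P_{ij}$ by deleting every $\Delta(S_{i'j'})$ with $(i',j')\ne(i,j)$.

Each such $S_{i'j'}$ omits $u_i$ or $v_j$. Apply (9) to that packet, conditionally on all the other choices. This gives $\mathbb E\mu(P_{ij}\setminus P^*_{ij})=O(h^3/N)$.

By (P2), $C_{S_{ij}^c}$ determines every $X_{P^*_{i'j'}}$ with $(i',j')\ne(i,j)$. It also determines $C_{M^c}$. The chain rule therefore yields
$$\sum_{i,j}H(X_{P^*_{ij}}\mid C_{S_{ij}^c})\le H(X\mid C_{M^c})\le\rho|M|=O(h).$$
Divide by $h^2$ and restore the deleted coordinates. Since $h^3/N=O(1/h)$, this proves (11).

Let $Y_v^*(S)=Y_v(S)\setminus\bigcup_{u\in S-v}Y_u(S)$. For fixed $S$, these sets are disjoint. By (10), (11) and (P1),
$$\mathbb E\,\mu(Y^*_v(S))\ge\delta_a-O(1/h).\tag{12}$$

**Step 3: a random star.** Fix a partition $a_1\ge\dots\ge a_L$ of some $m\le t$. Choose a uniformly random star with $|A_j|=a_j$ and with disjoint petals. Its petals have sizes $T-m+a_j$.

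The union $\bigcup_j\Delta(S_j)$ contains the following disjoint sets:

- $Y^*_v(S_1)$, for $v\in S_1$;
- $Y_v^*(S_j)\setminus\bigcup_{j'<j}\Delta(S_{j'})$, for $j\ge2$ and $v$ in the $j$-th petal.

By (9) and (12), each of these has expected measure at least $\delta_{a_j}-O(1/h)$, where $j=1$ for the first kind. Thus (P3) gives
$$ND_t\ge m\delta_{a_1}+\sum_j(T-m+a_j)\delta_{a_j}-O(N^{-1/4}).$$
Maximizing over partitions proves (b). ∎

### 6.3 Proof of (c)

The upper bound is (a) with $\delta_1=1$, which is the result of [1].

For the lower bound, take $R=1/(N-T)$. By (P1), any $N-T$ packets are independent, and $H(X_J)=\mu(J)$ for every cell $J$.

Fix a cell $J$ of positive measure. Call $S$ *safe* if $H(X_J\mid C_{S^c})=0$, and *unsafe* otherwise. The set $[N]$ is unsafe. By (P2), $J\subseteq\Delta(S)$ for every unsafe $S$. Moreover,
$$S,S'\text{ safe and }|S\cap S'|\ge T\quad\Longrightarrow\quad S\cup S'\text{ safe}.\tag{13}$$
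Indeed, $|S^c\cup S'^c|\le N-T$, so
$$H(X_J\mid C_{S^c\cap S'^c})\le I(C_{S^c};C_{S'^c}\mid C_{S^c\cap S'^c})=0.$$

Fix $1\le L\le T$. Consider stars with all $|A_j|=1$ and with $L$ disjoint petals of size $p=T+1-L$. Such a star occupies $F_L=L(T+2-L)$ packets. Put $\gamma=1$ if $L=T$, and $\gamma=1-1/L$ otherwise.

**Lemma 9.** Let $M$ be unsafe, with $|M|\ge F_L$. A uniformly random star of this shape inside $M$ has an unsafe $S_j$ with probability at least $\min\{F_L/|M|,\gamma\}$.

*Proof.* First suppose $|M|=F_L$. If $L=T$, the core has $T$ elements, so (13) shows that some $S_j$ is unsafe. Otherwise, let $\pi$ be the probability that all the $S_j$ are safe.

By (13), an unsafe set of size at least $T+2$ has at most one element whose deletion makes it safe. Condition on the core and on all petals except two, $j$ and $j'$. Suppose $S_j\cup S_{j'}$ is unsafe. Obtain $S_j$ from it by deleting $p$ random non-core elements, one at a time. The result is unsafe with probability at least
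$$\prod_{i=p+1}^{2p}(1-1/i)=1/2.$$
The same holds for $S_{j'}$. So the two sets are at least as likely to be both unsafe as both safe. Consequently,
$$\mathbb P(\text{all }S_i\text{ safe},\ S_j\cup S_{j'}\text{ unsafe})\le\mathbb P(\text{exactly }S_j\text{ and }S_{j'}\text{ are unsafe}).$$

The graph of pairs $\{j,j'\}$ with safe union is disconnected whenever all the $S_j$ are safe. Otherwise (13) would make $M$ safe. At least $L-1$ pairs then have unsafe union. Summing the last inequality over pairs gives $(L-1)\pi\le1-\pi$, so $1-\pi\ge\gamma$.

Now let $|M|>F_L$. If some $M-v$ is safe, (13) shows that every $(T+1)$-subset of $M$ containing $v$ is unsafe. The star contains $v$ with probability $F_L/|M|$, as required. If every $M-v$ is unsafe, first delete a uniformly random $v$ and apply induction. ∎

Apply Lemma 9 with $M=[N]$, sum over cells, and use (P3). Whenever $F_L\le N$, we get
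$$D_T\ge\min\{F_L/N,\gamma\}.\tag{14}$$

For $T\le3$, take $L=T$. Then $F_L=F(T)$ and $\gamma=1$, which proves both assertions of (c) in this case.

For $T\ge4$, take $L=\lceil T/2\rceil+1$, so again $F_L=F(T)$. The minimum in (14) equals $F(T)/N$ as soon as $N\ge F(T)+F(T)/(L-1)$. Since $F(T)/(L-1)\le T/2+3$, the first assertion follows.

The same choice gives $D_T\ge1/2$ when $F(T)\le N\le2F(T)$. If $N<F(T)$, take the largest $L\le\lceil T/2\rceil$ with $F_L\le N$. Then $L\ge2$ and $N<F_{L+1}\le2F_L$, so (14) again gives $D_T\ge1/2$. ∎
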